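\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title[Non-expansive surjections between unit spheres]{On the extension of non-expansive surjections between the unit spheres of two C$^*$-algebras or JB$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every non-expansive mapping with dense range between the unit spheres of two arbitrary JB$^*$-triples, and in particular of two arbitrary C$^*$-algebras, is the restriction of a surjective real linear isometry. In this class of spaces, therefore, one of the two inequalities assumed in Tingley's problem is redundant. It follows that the unit sphere of every JB$^*$-triple is plastic, which answers a question of Kadets for all these spaces. No unit, extreme points, minimal projections or separability are required.
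\end{abstract}

\maketitle

\section{Introduction}

In 1987 D. Tingley asked whether every surjective isometry $\Delta:S(X)\to S(Y)$ between the unit spheres of two Banach spaces extends to a real linear isometry \cite{Ting}. Operator algebras and their Jordan relatives became the main testing ground for this question. Positive answers were obtained for compact C$^*$-algebras \cite{PeTan}, weakly compact JB$^*$-triples \cite{FerPeAdv} and von Neumann algebras \cite{FerPeVN}. The space $Y$ can even be arbitrary when $X$ is a unital C$^*$-algebra \cite{MoriOza} or a JBW$^*$-triple \cite{BeCuFerPe,KalPe}. A.M. Peralta added to the latter list the space of compact operators and all weakly compact JB$^*$-triples, whose unit balls may have no extreme points \cite{Pe}. Finally, a preprint released by OpenAI in September 2026 solves Tingley's problem for all Banach spaces \cite{OAI}.\smallskip

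An isometry satisfies two inequalities, and it is natural to ask whether both are needed. A mapping $\Delta$ is \emph{non-expansive} if $\|\Delta(x)-\Delta(y)\|\leq\|x-y\|$ for all $x,y$. The one-sided form of Tingley's problem reads as follows: does every non-expansive surjection between two unit spheres extend to a real linear isometry? G.G. Ding showed that it does for Hilbert spaces \cite{Ding}, and D. Tan treated $\mathcal{L}^\infty(\Gamma)$-type spaces \cite{Tan}. A metric space is called \emph{plastic} if each of its non-expansive bijections onto itself is an isometry. The one-sided problem thus contains the question, posed by V. Kadets, whether the unit sphere of every Banach space is plastic (see \cite{Zav}). M. Levchenko and O. Zavarzina have confirmed this for $\ell_1$, $\ell_\infty$, $c$ and Hilbert spaces \cite{LevZav}, and Zavarzina for $c_0$ \cite{Zav}.\smallskip

The solution in \cite{OAI} does not cover this situation. It exchanges $\Delta$ with $\Delta^{-1}$, and its fixed point argument uses that both maps are non-expansive. The parallel question for closed unit balls, raised in \cite{CKOW}, has a negative answer in general \cite{Nonpl}. On the positive side, K.A. Kurik has proved that a non-expansive map between unit balls which sends the sphere onto the sphere is linear \cite{Kur}. However, a map given only on the sphere has no evident non-expansive extension to the ball.\smallskip

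In this paper we solve the one-sided problem for arbitrary pairs of JB$^*$-triples. We prove that \emph{every non-expansive mapping with dense range from the unit sphere of a JB$^*$-triple $E$ to the unit sphere of a JB$^*$-triple $F$ extends to a surjective real linear isometry from $E$ onto $F$} (Theorem \ref{t main}). Consequently, all C$^*$-algebras and all JB$^*$-triples have plastic unit spheres (Corollary \ref{c plastic}). The conclusion is also stable under small perturbations, uniformly over the whole class (Corollary \ref{c stable}). The proof does not use \cite{OAI}. It does use the triple structure of both spaces, so we settle neither the problem for general Banach spaces nor the case in which only one of the two spaces is a JB$^*$-triple.\smallskip

The usual approach to Tingley's problem starts from the preservation of maximal faces, and this is not available for a mapping which is not even known to be injective. We work instead with spectral information, which can be read from the points of the sphere lying metrically between $x$ and $-x$. Exact eigenvectors do not determine an element with continuous spectrum, so approximate ones must be used. If the spectrum is cut into $N$ pieces, each piece produces an error of order $N^{-2}$, while reassembling the pieces costs only a factor $N$. The two estimates are established in Sections \ref{sec second order} and \ref{sec background}, respectively.\smallskip

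In Section \ref{sec odd} we apply this principle to show that a non-expansive surjection is injective and odd (Theorem \ref{t odd}). Section \ref{sec calculus} shows that its homogeneous extension commutes with the functional calculus and is additive on orthogonal elements (Theorem \ref{t calculus}). In Section \ref{sec main} Kurik's theorem gives linearity on orthogonal annihilators, and we pass from these subspaces to the whole triple.

\section{Basic background and references}\label{sec background}

We write $\B_X$ and $S(X)$ for the closed unit ball and the unit sphere of a Banach space $X$. A \emph{JB$^*$-triple} \cite{Ka83} is a complex Banach space $E$ with a continuous product $\{\cdot,\cdot,\cdot\}$, symmetric and linear in the outer variables and conjugate linear in the middle one, with the following properties. The operators $L(a,b)=\{a,b,\cdot\}$ satisfy the Jordan identity
$$L(a,b)\{x,y,z\}=\{L(a,b)x,y,z\}-\{x,L(b,a)y,z\}+\{x,y,L(a,b)z\},$$
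each $L(a,a)$ is hermitian with non-negative spectrum, and $\|\{a,a,a\}\|=\|a\|^3$. C$^*$-algebras are examples, with $\{a,b,c\}=\frac12(ab^*c+cb^*a)$. One always has $\|\{a,b,c\}\|\leq\|a\|\|b\|\|c\|$ \cite{FR86}. Biduals and ultraproducts of JB$^*$-triples are JB$^*$-triples \cite{Di}, and the product of a bidual is separately weak$^*$ continuous \cite{BarTi}.\smallskip

We put $Q(a)x=\{a,x,a\}$ and $B(a,a)=Id-2L(a,a)+Q(a)^2$. Observe that
\begin{equation}\label{eq Bergman}
\|B(a,a)-B(b,b)\|\leq 8\|a-b\|\qquad(a,b\in\B_E).
\end{equation}
A \emph{tripotent} is an element $e$ with $\{e,e,e\}=e$. The $\frac j2$-eigenspaces $E_j(e)$ of $L(e,e)$, $j=0,1,2$, decompose $E$. The associated projections $P_j(e)$ are contractive, and $P_0(e)=B(e,e)$. The \emph{Peirce rules} say that $\{E_j(e),E_k(e),E_l(e)\}\subseteq E_{j-k+l}(e)$, the latter space being zero for indices outside $\{0,1,2\}$, and that $\{E_2(e),E_0(e),E\}=\{E_0(e),E_2(e),E\}=\{0\}$. The space $E_2(e)$ is a JB$^*$-algebra with unit $e$ and involution $Q(e)$. For every $x\in E$, writing $x_j=P_j(e)x$, we have
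\begin{equation}\label{eq positive}
P_2(e)\{x,x,e\}=\{x_2,x_2,e\}+\{x_1,x_1,e\},
\end{equation}
and both summands are positive in this algebra \cite[Lemma 1.5]{FR85}.\smallskip

Two elements are \emph{orthogonal}, $a\perp b$, if $L(a,b)=0$. This relation is symmetric and implies $\|a+b\|=\max\{\|a\|,\|b\|\}$. The annihilator $I=\{a\}^\perp$ is a closed subspace with $\{I,E,I\}\subseteq I$, and $\{e\}^\perp=E_0(e)$ for a tripotent $e$. Given a tripotent $u$ and $x\in\B_E$, we write
$$u\leq x\quad\hbox{if}\quad x-u\perp u .$$
In this case $u=\{x,u,x\}$. The relation is transitive, and it extends the usual order of tripotents. In a bidual, the weak$^*$ sum of orthogonal tripotents lying below $x$ also lies below $x$.\smallskip

A non-zero tripotent $e$ is \emph{minimal} if $E_2(e)=\CC e$; it is then minimal in $E^{**}$ too. We define norm-one functionals $\varphi_e$ and $\xi_e$ by
$$P_2(e)x=\varphi_e(x)e,\qquad \xi_e=\operatorname{Re}\varphi_e .$$
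We shall freely use the following results of Y. Friedman and B. Russo \cite{FR85,FR86}. The extreme points of $\B_{E^*}$ are the functionals $\varphi_e$ with $e$ a minimal tripotent of $E^{**}$. Hence every $x\in E$ satisfies $\xi_e(x)=\|x\|$ for some such $e$. The weak$^*$ closed span $A_E$ of these tripotents is an orthogonal summand of $E^{**}$ and an $\ell_\infty$-sum of Cartan factors. The natural projection $\pi:E\to A_E$ is an isometric triple homomorphism, so norms and orthogonality in $E$ can be computed in $A_E$. Each tripotent $w\in A_E$ is a weak$^*$ sum of orthogonal minimal tripotents. Finally, each normal state of $(A_E)_2(w)$ is a $\sigma$-convex combination of states $\varphi_e$ with $e\leq w$ minimal.\smallskip

The closed subtriple generated by $x\in E$ is isometrically isomorphic to $C_0(\Sp(x))$, where $\Sp(x)\subseteq(0,\|x\|]$, the set $\Sp(x)\cup\{0\}$ is compact, and $x$ becomes the identity function \cite{Ka83}. This defines $\psi(x)$ for each continuous real function $\psi$ with $\psi(0)=0$. \emph{All functions inserted in this calculus are understood to be of this kind.} The calculus commutes with triple homomorphisms. If $a\perp b$, then $\psi(a)\perp\psi(b)$ and $\psi(a+b)=\psi(a)+\psi(b)$. For $x\in\B_E$ and a Borel set $J\subseteq(0,1]$, we denote by $\chi_J(x)\in A_E$ the tripotent given by the Borel functional calculus of $\pi(x)$. We set
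$$u(x)=\chi_{\{1\}}(x),\qquad r(x)=\chi_{(0,1]}(x).$$
A tripotent of $A_E$ lies below $x$ if and only if it lies below $u(x)$.

\begin{lemma}\label{l orth}
Let $u,v$ be tripotents in a JB$^*$-triple $E$, and let $x,x_+,x_-\in\B_E$.
\begin{enumerate}[$(a)$]
\item If $u\leq x$ and $\|x\pm z\|\leq1$, then $z\perp u$.
\item If $v\leq x_+$ and $v\leq -x_-$, then $x_++x_-\perp v$. If, in addition, $u\leq x_+$ and $u\leq x_-$, then $u\perp v$.
\item If $u\leq x$, then $B(x,x)(E)\subseteq E_0(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ We can assume $u\neq0$. Since $\|2u-x\|\leq1$, both norms $\|u\pm\frac12z\|$ are at most one, and hence equal to one. This forces $z\perp u$ by \cite[Lemma 3.3]{PeTan}.\smallskip

$(b)$ The element $z=\frac12(x_++x_-)$ clearly lies in $E_0(v)$. In the second situation $u\leq z$, so $u=\{z,u,z\}\in E_0(v)$.\smallskip

$(c)$ Write $x=u+x_0$. By the Peirce rules $B(x,x)$ annihilates $E_2(u)$ and preserves $E_0(u)$. For $z\in E_1(u)$ we have $2\{x,x,z\}=z+2\{x_0,x_0,z\}$ and $Q(x)^2z=4\{u,\{u,z,x_0\},x_0\}$. Applying $L(z,x_0)$ to $\{u,u,x_0\}=0$ gives $2\{u,\{u,z,x_0\},x_0\}=\{x_0,x_0,z\}$. Thus $B(x,x)z=0$.
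\end{proof}

The next lemma is the Jordan form of a familiar estimate for positive block matrices. It will allow us to put together information coming from small spectral intervals.

\begin{lemma}\label{l sum}
Let $w_1,\ldots,w_N$ be orthogonal tripotents in $A_E$ with sum $w$, and let $z$ be a positive element of $(A_E)_2(w)$. Let $\lambda\geq0$, and suppose that $\varphi_e(z)\leq\lambda$ whenever $e$ is a minimal tripotent lying below one of the $w_i$. Then $\|z\|\leq N\lambda$.
\end{lemma}

\begin{proof}
The hypothesis gives $\{w_i,z,w_i\}\leq\lambda w_i$ in the order of the JB$^*$-algebra $(A_E)_2(w)$. Let $\phi$ be a state of this algebra. The element $\{a,z,a\}$ is positive for each self-adjoint $a$ (see \cite{HOS}). Therefore the symmetric form $(a,b)\mapsto\phi\{a,z,b\}$ is positive semidefinite on self-adjoint elements. By the Cauchy--Schwarz inequality,
$$\phi(z)=\sum_{i,j}\phi\{w_i,z,w_j\}\leq\Big(\sum_i\sqrt{\lambda\phi(w_i)}\Big)^2\leq N\lambda.\qedhere$$
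\end{proof}

\section{Second order estimates at a minimal tripotent}\label{sec second order}

In this section $e$ is a minimal tripotent in a JB$^*$-triple $W$. By \eqref{eq positive}, the formula
\begin{equation}\label{eq seminorm}
\|z\|_e^2:=\varphi_e\{z,z,e\}=|\varphi_e(z)|^2+\varphi_e\{z_1,z_1,e\},\qquad z_1=P_1(e)z,
\end{equation}
defines the usual pre-Hilbertian seminorm associated with $\varphi_e$. It satisfies $|\varphi_e(z)|\leq\|z\|_e\leq\|z\|$. We record two standard properties.

\begin{lemma}\label{l seminorm}
For every $z\in W$ we have $\|z-P_0(e)z\|\leq2\|z\|_e$. If $a_1,\ldots,a_N\in\B_W$ are mutually orthogonal, then $\sum_k\|a_k\|_e^2\leq1$.
\end{lemma}

\begin{proof}
Suppose $z_1\neq0$. In the weak$^*$ closed subtriple of $W^{**}_1(e)$ generated by $z_1$, we can write $z_1=\|z_1\|v+z'$, where $v$ is a non-zero tripotent and $z'\perp v$. The element $\{v,v,e\}$ is a multiple $\mu e$ of $e$. Here $\mu$ is an eigenvalue of $L(v,v)$, and $\mu\neq0$ because $v\notin W_0^{**}(e)$. Thus $\mu\geq\frac12$, and $\varphi_e\{z_1,z_1,e\}\geq\frac12\|z_1\|^2$. The first assertion now follows from \eqref{eq seminorm}. For the second, orthogonality gives $\sum_k\|a_k\|_e^2=\|\sum_ka_k\|_e^2\leq1$.
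\end{proof}

\begin{lemma}\label{l second order}
There is an absolute constant $C$ for which the following statements hold.
\begin{enumerate}[$(a)$]
\item $\|e+h\|\leq1+\xi_e(h)+C\|h\|^2$ for all $h\in W$.
\item If $y\in\B_W$ and $\xi_e(y)\geq1-\lambda$, then $\|y-e-P_0(e)y\|\leq3\sqrt\lambda$. In particular, $\xi_e(y)=1$ if and only if $e\leq y$.
\item If $y\in\B_W$ and $\|e+y\|\geq2-\lambda$, then $\|y-e-P_0(e)y\|\leq C\sqrt\lambda$.
\item Let $x,y\in\B_W$ and $s\in[0,1]$ satisfy $x-se\perp e$. If $q$ is an odd real polynomial with $q'(s)=0$, then
$$|\xi_e(q(y))-q(s)|\leq C_q\|y-x\|^2,$$
where $C_q$ depends only on the degree of $q$ and on a bound for its coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ We can assume $\|h\|\leq\frac13$. Write $\varphi_e(h)=\alpha+i\beta$ with $\alpha,\beta$ real, and put $k=e+i\beta e+P_1(e)h$. Expanding the product, we get
$$\{e+h,e+h,e+h\}=k+3\alpha e+O(\|h\|^2)=(1+3\alpha)k+O(\|h\|^2).$$
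The same expansion gives $\{k,k,k\}=k+O(\|h\|^2)$. Hence $\|k\|^3\leq\|k\|+O(\|h\|^2)$, and so $\|k\|\leq1+O(\|h\|^2)$. It follows that $\|e+h\|^3\leq1+3\alpha+O(\|h\|^2)$, and we take cube roots.\smallskip

$(b)$ By \eqref{eq seminorm}, $\|y-e\|_e^2=\|y\|_e^2-2\xi_e(y)+1\leq2\lambda$. Apply Lemma \ref{l seminorm}.\smallskip

$(c)$ Choose a minimal tripotent $f\in W^{**}$ with $\xi_f(e+y)=\|e+y\|$. Then $\xi_f(e)\geq1-\lambda$ and $\xi_f(y)\geq1-\lambda$. By $(b)$, the elements $e$ and $y$ are within $3\sqrt\lambda$ of $f+P_0(f)e$ and $f+P_0(f)y$, respectively. Hence $\|\{e,f,e\}-f\|\leq6\sqrt\lambda$. On the other hand $\{e,f,e\}=\mu e$ with $|\mu|\leq1$, and applying $\varphi_f$ we obtain $|\mu-1|\leq9\sqrt\lambda$. Thus $\|e-f\|\leq15\sqrt\lambda$. By \eqref{eq Bergman} we can now replace $f$ with $e$ in the estimate for $y$, at the cost of a larger constant.\smallskip

$(d)$ Suppose $a-\alpha e\perp e$ and $b-\beta e\perp e$, with $\alpha,\beta$ real. The Peirce rules give
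$$\xi_e\{h,a,b\}=\xi_e\{a,h,b\}=\alpha\beta\,\xi_e(h)\qquad(h\in W).$$
The odd powers satisfy $y^{[n+2]}=\{y,y,y^{[n]}\}$. By induction, the part of $\xi_e((x+h)^{[n]})$ which is linear in $h$ equals $ns^{n-1}\xi_e(h)$. Therefore $\xi_e(q(x+h))=q(s)+q'(s)\xi_e(h)+O(\|h\|^2)$ for $\|h\|\leq2$, with a constant of the stated kind.
\end{proof}

The following consequence will be our main quantitative tool. It says that an error $\varepsilon$ in an eigenvalue equation produces only an error of order $\varepsilon^2$ on an element which is constant around that eigenvalue.

\begin{proposition}\label{p quadratic}
Let $F$ be a JB$^*$-triple, let $J$ be a relatively open subset of $(0,1]$, and let $K\subseteq J$ be compact. Suppose $c,y\in\B_F$ satisfy $\chi_J(c)\leq y$. Then there exists $M>0$ with the following property. If $W$ is a JB$^*$-triple containing $F$ as a subtriple, $f\in W$ is a minimal tripotent, $s\in K$, and $c'\in\B_W$ satisfies $c'-sf\perp f$, then
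$$\xi_f(y)\geq1-M\|c-c'\|^2.$$
\end{proposition}

\begin{proof}
Choose $n\geq1$ with $\sqrt{2n+1}\,\min K\geq1$, and put
$$q(t)=t\Big(\frac{2n+1-t^2}{2n}\Big)^n,\qquad q_s(t)=q(t/s)\quad(s\in K).$$
On $[0,1]$ we have $0\leq q_s\leq1$, and the value $1$ is attained only at $s$, where $q_s'(s)=0$. Lemma \ref{l second order}$(d)$ gives $\xi_f(q_s(c))\geq1-M_0\|c-c'\|^2$, with $M_0$ depending only on $K$.\smallskip

Take $\psi:[0,1]\to[0,1]$ supported in $J$ and equal to one on a neighbourhood of $K$. By compactness there is $\gamma\in(0,1)$ such that $q_s(t)\leq1-\gamma$ whenever $s\in K$ and $\psi(t)\neq1$. Then $|(1+\gamma)q_s-\gamma\psi|\leq1$ on $[0,1]$, and hence
$$1-\xi_f(\psi(c))\leq(1+\gamma^{-1})\big(1-\xi_f(q_s(c))\big).$$
Finally, $\chi_J(c)\leq y$ implies $\|2\psi(c)-y\|\leq1$, so $1-\xi_f(y)\leq2(1-\xi_f(\psi(c)))$.
\end{proof}

\section{Non-expansive surjections preserve antipodal points}\label{sec odd}

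From now until Theorem \ref{t main}, $E$ and $F$ are non-zero JB$^*$-triples and $\Delta:S(E)\to S(F)$ is a non-expansive \emph{surjection}.\smallskip

We first extend $\Delta$ to the bidual. By the principle of local reflexivity, there are an ultrafilter $\U$ and a linear isometry $\iota$ of $E^{**}$ into the ultrapower $E_\U$ which extends the diagonal embedding of $E$ \cite[Proposition 6.7]{Hei}. Applying $\Delta$ coordinatewise gives a non-expansive map $\Delta_\U:S(E_\U)\to S(F_\U)$. Thus
$$\widehat\Delta=\Delta_\U\circ\iota:S(E^{**})\to S(F_\U)$$
is a non-expansive extension of $\Delta$, and it is odd if $\Delta$ is odd. We put $W=(F_\U)^{**}$. For each $b\in S(E^{**})$ there is a minimal tripotent $f\in W$ with $f\leq\widehat\Delta(b)$.\smallskip

The next observation explains how distances detect eigenvalues.

\begin{lemma}\label{l between}
Let $b,c\in\B_W$ and $0<t<1$ satisfy $\|b-c\|\leq1-t$ and $\|b+c\|\leq1+t$. Then $c-tf\perp f$ for every minimal tripotent $f\leq b$.
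\end{lemma}

\begin{proof}
Since $\xi_f(b-c)+\xi_f(b+c)=2$, we have $\xi_f(b-c)=1-t$. Lemma \ref{l second order}$(b)$ gives $f\leq(b-c)/(1-t)$. Both $b-f$ and $b-c-(1-t)f$ are therefore orthogonal to $f$, and so is their difference.
\end{proof}

We say that $y\in S(F)$ is a \emph{plateau} for $c\in S(F)$ if $\chi_{(r,1]}(c)\leq y$ for some $r\in(0,1)$. In that case $-y$ is a plateau for $-c$. The following result takes the place of the preservation of faces.

\begin{proposition}\label{p plateau}
Let $x\in S(E)$, and let $y$ be a plateau for $\Delta(x)$.
\begin{enumerate}[$(a)$]
\item There exists $M>0$ such that $\|e-w\|\geq2-M\sqrt\theta$ whenever $e\in E^{**}$ is a minimal tripotent with $e\leq x$, $\theta\in[0,1]$, and $w\in S(E)$ satisfies $\|2y+\Delta(w)\|\leq1+\theta$.
\item If $\Delta(w)=\sigma y$ with $\sigma\in\{1,-1\}$, then $u(x)\leq\sigma w$. Moreover, $\omega(w)=\sigma$ for every norm-one real linear functional $\omega$ on $E$ with $\omega(x)=1$.
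\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ For $\varepsilon\in(0,1]$ put $b=\varepsilon e+(1-\varepsilon)x\in S(E^{**})$, and take a minimal tripotent $f\leq\widehat\Delta(b)$. We have $\|\widehat\Delta(b)-\Delta(x)\|\leq\|b-x\|\leq\varepsilon$. Proposition \ref{p quadratic}, with $K=\{1\}$, gives $\xi_f(y)\geq1-M_0\varepsilon^2$. Hence $-\xi_f(\Delta(w))\geq1-2M_0\varepsilon^2-\theta$, and
$$2-2M_0\varepsilon^2-\theta\leq\|\widehat\Delta(b)-\Delta(w)\|\leq\|b-w\|\leq\varepsilon\|e-w\|+2(1-\varepsilon).$$
So $\|e-w\|\geq2-2M_0\varepsilon-\theta/\varepsilon$. Take $\varepsilon=\sqrt\theta$, or let $\varepsilon\to0$ if $\theta=0$.\smallskip

$(b)$ Suppose first that $\sigma=-1$. By $(a)$ with $\theta=0$ and Lemma \ref{l second order}$(c)$, every minimal tripotent below $x$ lies below $-w$. Thus $u(x)\leq-w$.\smallskip

Suppose now that $\sigma=1$, and that $\chi_{(r,1]}(\Delta(x))\leq y$. Let $y_1=\psi(\Delta(x))$, where $\psi:[0,1]\to[0,1]$ vanishes on $[0,r]$ and equals one near $1$. Then $y_1$ is a plateau for $\Delta(x)$, and $-y$ is a plateau for $-y_1$. Choose $w_1$ with $\Delta(w_1)=-y_1$. Two applications of the first case give $u(x)\leq-w_1$ and $u(w_1)\leq-w$. Hence $u(x)\leq w$.\smallskip

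The last assertion follows from the Krein--Milman theorem, because the extreme points of $\{\phi\in\B_{E^*}:\phi(x)=1\}$ are the functionals $\varphi_e$ with $e\leq x$ minimal.
\end{proof}

We can now prove that antipodal points are preserved. If two preimages of $c$ and $-c$ were not antipodal, there would be too many points of the sphere between them. These points would produce arbitrarily many orthogonal tripotents, all having a definite overlap with a single minimal tripotent.

\begin{theorem}\label{t odd}
The mapping $\Delta$ is injective, and $\Delta(-x)=-\Delta(x)$ for all $x\in S(E)$.
\end{theorem}

\begin{proof}
Let $a,a'\in S(E)$ satisfy $\Delta(a)=c$ and $\Delta(a')=-c$. Since $\Delta$ is surjective, both assertions follow if we show that $a'=-a$. Put $m=\frac12(a+a')$ and $v=\frac12(a-a')$. Then $\|v\|=1=\|v\pm m\|$, and we must prove that $m=0$.\smallskip

\emph{Step 1: $\|m\|<1$.} Otherwise there is a norm-one real functional $\omega$ with $\omega(a)=\omega(a')=1$. Take a plateau $y$ for $c$, and $w$ with $\Delta(w)=y$. Proposition \ref{p plateau}$(b)$ gives $\omega(w)=1$ when applied to $a$ and $y$, and $\omega(w)=-1$ when applied to $a'$ and $-y$. This is impossible.\smallskip

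\emph{Step 2.} Let $e\in E^{**}$ be a minimal tripotent with $s:=\xi_e(v)\in[0,1)$, and let $0<\kappa<(1-s^2)/3$. Suppose that
\begin{equation}\label{eq room}
\|v+(\tau-s)e\|\leq1\quad\hbox{for all real $\tau$ with }|\tau|\leq1-\kappa .
\end{equation}
We claim that $\|m\|_e^2\leq6\kappa$.\smallskip

Put $\theta=1-s^2-3\kappa$ and $p=sv+\theta e$. It is enough to show that $\|m\pm p\|\leq1$, since the parallelogram law then gives
$$\|m\|_e^2\leq1-\|p\|_e^2\leq1-\xi_e(p)^2=1-(1-3\kappa)^2\leq6\kappa.$$
Exchanging $a$ with $a'$ and $e$ with $-e$ changes $p$ into $-p$ and preserves the hypotheses. So we only have to exclude $\|m+p\|>1$.\smallskip

Assume this inequality. The strict inequalities
$$\|m+tv+\theta e\|>1,\qquad s+\frac{\theta}{1+t}<1-\kappa,\qquad s-\frac{\theta}{1-t}>-(1-\kappa)$$
hold for $t=s$. Hence they hold for all $t$ in some non-degenerate compact interval $I\subseteq(0,1)$. Since $m+tv=(1-t)m+ta$, Step 1 gives $\delta>0$ with $\|m+tv\|\leq1-\delta$ for $t\in I$. For each $t\in I$ choose $\theta_t\in(0,\theta)$ such that $b_t=m+tv+\theta_te$ has norm one. By \eqref{eq room},
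$$\|b_t-a\|=(1-t)\Big\|v-\frac{\theta_t}{1-t}e\Big\|\leq1-t,\qquad\|b_t-a'\|=(1+t)\Big\|v+\frac{\theta_t}{1+t}e\Big\|\leq1+t.$$
Consequently $\|\widehat\Delta(b_t)\mp c\|\leq1\mp t$. By Lemma \ref{l between}, there is a minimal tripotent $f_t\leq\widehat\Delta(b_t)$ with $c-tf_t\perp f_t$.\smallskip

Take distinct points $t_1,\ldots,t_N\in I$. Choose functions $\psi_j,\Psi_j:[0,1]\to[0,1]$ such that $\psi_j(t_j)=1$, $\Psi_j=1$ on the support of $\psi_j$, and the $\Psi_j$ have disjoint supports. Then $f_{t_j}\leq\psi_j(c)$. In particular $\psi_j(c)\in S(F)$, and we can pick $x_j\in S(E)$ with $\Delta(x_j)=-\psi_j(c)$. We have
$$\|b_{t_j}-x_j\|\geq\|\widehat\Delta(b_{t_j})+\psi_j(c)\|=2.$$
Hence there is a minimal tripotent $e_j$ in the bidual of $E^{**}$ with $\xi_{e_j}(b_{t_j})=1$ and $\xi_{e_j}(x_j)=-1$. The first equality forces $\xi_{e_j}(e)\geq\delta$.\smallskip

The $e_j$ are mutually orthogonal. Indeed, for $i\neq j$ choose $w_\pm\in S(E)$ with $\Delta(w_\pm)=y_\pm:=\Psi_i(c)\pm\Psi_j(c)$. The element $-y_\pm$ is a plateau for $\Delta(x_i)$, and $\mp y_\pm$ is a plateau for $\Delta(x_j)$. Applying Proposition \ref{p plateau}$(b)$ to the restrictions of $-\xi_{e_i}$ and $-\xi_{e_j}$ to $E$, we get $\xi_{e_i}(w_\pm)=1$ and $\xi_{e_j}(w_\pm)=\pm1$. Thus $e_i\leq w_\pm$ and $e_j\leq\pm w_\pm$, and Lemma \ref{l orth}$(b)$ gives $e_i\perp e_j$.\smallskip

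Since $\{e_j,P_0(e)e_j,e\}=0$, Lemma \ref{l seminorm} shows that
$$\delta\leq\xi_{e_j}(e)=\xi_{e_j}\{e_j,e_j,e\}\leq\|e_j-P_0(e)e_j\|\leq2\|e_j\|_e,$$
and then that $N\delta^2\leq4$. As $N$ is arbitrary, this is a contradiction, and the claim is proved.\smallskip

\emph{Step 3: $m\perp v$.} Fix $K=[\alpha,\beta]\subseteq(0,1)$. Split $K$ into $N$ disjoint intervals $I_i$ of length at most $1/N$, and put $w_i=\chi_{I_i}(v)$ and $w=\chi_K(v)$. Let $e\leq w_i$ be a minimal tripotent. Then $s=\xi_e(v)$ lies in the closure of $I_i$, and in $E^{**}$ we can write
$$v=sw_i+h+v',\qquad h\in E_2^{**}(w_i),\quad\|h\|\leq1/N,\quad\xi_e(h)=0,\quad v'\perp w_i .$$
Put $\kappa=2C/((1-\beta)N^2)$ and $\rho=1-\kappa-s$. For large $N$ we have $\kappa<(1-\beta^2)/3$ and $\rho\geq(1-\beta)/2$. For $\tau=\pm(1-\kappa)$,
$$sw_i+h+(\tau-s)e=s(w_i-e\pm e)+\rho(\pm e+h/\rho).$$
By Lemma \ref{l second order}$(a)$, this element has norm at most $s+\rho+C/(\rho N^2)\leq1$. It is orthogonal to $v'$, and $\|v'\|\leq1$. By convexity, \eqref{eq room} holds. Step 2 now gives $\|m\|_e^2\leq6\kappa$.\smallskip

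The element $z=P_2(w)\{m,m,w\}$ is positive in $(A_E)_2(w)$. By the Peirce rules, $\varphi_e(z)=\|m\|_e^2$ for every minimal tripotent $e\leq w$. Lemma \ref{l sum} yields $\|z\|\leq6N\kappa$, which tends to zero as $N\to\infty$. Thus $z=0$. By Lemma \ref{l seminorm}, $m$ is orthogonal to every minimal tripotent below $w$, so $m\perp\chi_K(v)$. Since $K$ is arbitrary, $m\perp\chi_{(0,1)}(v)$. Lemma \ref{l orth}$(a)$ also gives $m\perp u(v)$. Hence $m\perp r(v)$, and so $m\perp v$.\smallskip

\emph{Step 4.} Suppose $m\neq0$, and take a minimal tripotent $e\leq m/\|m\|$ in $E^{**}$. Then $e=\|m\|^{-2}\{m,e,m\}$ is orthogonal to $v$. Thus \eqref{eq room} holds with $s=0$ and every small $\kappa>0$. Step 2 gives $\|m\|=\xi_e(m)\leq\|m\|_e=0$, a contradiction.
\end{proof}

\section{Functional calculus and orthogonality}\label{sec calculus}

We denote by $\Lambda:S(F)\to S(E)$ the inverse of $\Delta$. It is odd, but it is not yet known to be continuous. We begin by extending Proposition \ref{p plateau}$(b)$ from the top of the spectrum to the whole spectrum.

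\begin{proposition}\label{p containment}
Let $c,y\in S(F)$, and let $J$ be a relatively open subset of $(0,1]$. If $\chi_J(c)\leq y$, then $\chi_J(\Lambda(c))\leq\Lambda(y)$. In particular, $\Sp(\Lambda(c))\subseteq\Sp(c)$.
\end{proposition}

\begin{proof}
Put $x=\Lambda(c)$ and $a=\Lambda(y)$. If $1\in J$, then $u(x)\leq a$ by Proposition \ref{p plateau}. So it suffices to show that $w:=\chi_K(x)\leq a$ for each compact interval $K=[\alpha,\beta]\subseteq J\cap(0,1)$. Below, the constants $M_1,M_2,M_3$ depend only on $c$, $y$, $J$ and $K$.\smallskip

Split $K$ into $N$ disjoint intervals $I_i$ of length at most $1/N$. Let $e\leq\chi_{I_i}(x)$ be a minimal tripotent, and let $s\in I_i$. Since $e\perp u(x)$, the element $x_0=P_0(e)x$ has norm one. Define norm-one elements of $E^{**}$ by
$$x'=se+x_0,\qquad b=e+sx_0.$$
As in the previous proof, $x=s\chi_{I_i}(x)+h+x''$, where $\|h\|\leq1/N$ and $x''\perp\chi_{I_i}(x)$. Therefore $\|x-x'\|=\|h-P_0(e)h\|\leq2/N$. Moreover, $\|b\mp x'\|=1\mp s$.\smallskip

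Put $c'=\widehat\Delta(x')$, and take a minimal tripotent $f\leq\widehat\Delta(b)$. The mapping $\widehat\Delta$ is odd and non-expansive, so $\|c-c'\|\leq2/N$, and $c'-sf\perp f$ by Lemma \ref{l between}. Proposition \ref{p quadratic} now gives
$$\|b+a\|\geq\|\widehat\Delta(b)+y\|\geq1+\xi_f(y)\geq2-M_1N^{-2}.$$
Since $b=(1-s)e+s(e+x_0)$ and $s\leq\beta$, it follows that $\|e+a\|\geq2-M_1N^{-2}/(1-\beta)$. By Lemma \ref{l second order}$(c)$, the element $a$ is within $M_2/N$ of $e+P_0(e)a$. Lemma \ref{l second order}$(d)$, applied to $q(t)=\frac12(3t-t^3)$ at the point $1$, yields
$$1-\xi_e(q(a))\leq M_3N^{-2}.$$

Let $z$ be $w$ minus the self-adjoint part of $P_2(w)q(a)$. Then $z$ is positive in $(A_E)_2(w)$, and $\varphi_e(z)=1-\xi_e(q(a))$ for every minimal $e\leq w$. By Lemma \ref{l sum}, $\|z\|\leq M_3/N$ for all $N$, so $z=0$. Thus each minimal $e\leq w$ lies below $q(a)$. It also lies below $a$, because $q$ is an increasing homeomorphism of $[0,1]$. This proves that $w\leq a$.\smallskip

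For the last assertion take $J=(0,1]\setminus\Sp(c)$. Then $\chi_J(c)=0\leq\pm c$, so $\chi_J(x)\leq\pm x$. Hence $\chi_J(x)=0$, and $J$ does not meet $\Sp(x)$.
\end{proof}

We need an inclusion in the opposite direction too. For $0<r<1$ we put
$$h_r(t)=\min\{t/r,1\}.$$

\begin{proposition}\label{p sandwich}
Let $c_1,\ldots,c_k\in S(F)$ be mutually orthogonal. Then the elements $x_i=\Lambda(c_i)$ are mutually orthogonal. Suppose further that $\psi_i:[0,1]\to[0,1]$ are functions such that $y=\sum_i\psi_i(c_i)$ has norm one. Let $L_i=\psi_i^{-1}(\{1\})$, and let $L_i^\circ$ be its interior relative to $(0,1]$. Then
$$\sum_i\chi_{L_i^\circ}(x_i)\leq u(\Lambda(y))\leq\sum_i\chi_{L_i}(x_i).$$
\end{proposition}

\begin{proof}
For $i\neq j$ put $a_\pm=\Lambda(h_r(c_i)\pm h_r(c_j))$. By Proposition \ref{p containment}, $\chi_{(r,1]}(x_i)\leq a_\pm$ and $\chi_{(r,1]}(x_j)\leq\pm a_\pm$. These two tripotents are orthogonal by Lemma \ref{l orth}$(b)$. Letting $r\to0$, we get $x_i\perp x_j$. The first inequality of the statement also follows from Proposition \ref{p containment}. To prove the second one, fix a minimal tripotent $e\in E^{**}$ with $e\leq\Lambda(y)$.\smallskip

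\emph{Step 1: $\xi_e(\sum_ir(x_i))=1$.} Choose $r_0\in(0,\frac12)$ such that all the $\psi_i$ are at most $\frac12$ on $[0,r_0]$. For $n\geq0$ put
$$r_n=2^{-n}r_0,\qquad y_n=\sum_ih_{r_n}(c_i),\qquad a_n=\Lambda(y_n),\qquad w_n=\sum_i\chi_{(r_n,1]}(x_i).$$
Each $y_n$ is a plateau for $y$, so $e\leq u(a_n)$. Also $w_n\leq u(a_n)$, by Proposition \ref{p containment}. Therefore $v_n=u(a_n)-w_n$ is a tripotent, and $\xi_e(w_n)=1-\xi_e(v_n)$. Since $w_n\to\sum_ir(x_i)$ in the weak$^*$ topology, it suffices to show that $\limsup_n\xi_e(v_n)\leq0$. We may discard the indices with $v_n=0$, and assume that infinitely many remain.\smallskip

Let $k_n:[0,1]\to[0,1]$ vanish on $[0,r_n]$ and equal one on $[2r_n,1]$. Put $b_n=a_n-\sum_ik_n(x_i)\in E$. In $A_E$ this element is the orthogonal sum of $\pi(a_n)-w_n$ and of the elements $\chi_{(r_n,1]}(x_i)-\pi(k_n(x_i))$. It follows that
$$\|b_n\|=1,\qquad v_n\leq b_n,\qquad\|b_n\pm x_i\|\leq1+3r_n .$$
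Consequently $\|\Delta(b_n)\pm c_i\|\leq1+3r_n$. Choose $g_n,G_n:[0,1]\to[0,1]$ such that $g_n=1$ near $1$, $G_n=1$ on the support of $g_n$, and $G_n=0$ on $[0,1-r_n]$. Put
$$d_n=g_n(\Delta(b_n)),\qquad D_n=G_n(\Delta(b_n)),\qquad z_n=B(D_n,D_n)y_0.$$
Since $r(d_n)\leq D_n$, Lemma \ref{l orth}$(c)$ gives $z_n\perp d_n$.\smallskip

We claim that $z_n\to y_0$ in norm. Let $\varrho_l(t)=t^{1/l}$. Then $\|2\varrho_l(D_n)-\Delta(b_n)\|\leq1+r_n$, and so $\|\varrho_l(D_n)\pm\frac12c_i\|\leq1+2r_n$. Let $D$ be the class of $(D_n)$ in the ultrapower of $F$ along any free ultrafilter on the set of indices. Then $\|\varrho_l(D)\pm\frac12c_i\|\leq1$ for all $l$. Passing to the weak$^*$ limit in $l$, we get $\|r(D)\pm\frac12\pi(c_i)\|\leq1$. By Lemma \ref{l orth}$(a)$, $D\perp c_i$ for every $i$. Hence $D\perp y_0$, and $B(D,D)y_0=y_0$. The ultrafilter being arbitrary, the claim follows.\smallskip

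For large $n$ we can thus define $y_n^\pm=z_n/\|z_n\|\pm d_n\in S(F)$. The element $\pm y_n^\pm$ is a plateau for $\Delta(b_n)$. Hence $v_n\leq\pm\Lambda(y_n^\pm)$, and
$$m_n:=\tfrac12\big(\Lambda(y_n^+)+\Lambda(y_n^-)\big)\perp v_n.$$
On the other hand, $y_0$ is a plateau for $y$ and $\|2y_0-y_n^\pm\|\to1$. Proposition \ref{p plateau}$(a)$, applied with $w=-\Lambda(y_n^\pm)$, gives $\|e+\Lambda(y_n^\pm)\|\to2$. By Lemma \ref{l second order}$(c)$, $\xi_e(m_n)\to1$. Since $\xi_e(m_n)+\xi_e(v_n)\leq\|m_n+v_n\|\leq1$, Step 1 is complete.\smallskip

\emph{Step 2.} Fix $i$, and let $J$ be a relatively open subset of $(0,1]$ whose closure in $[0,1]$ does not meet $L_i\cup\{0\}$. Choose $\Psi,\Theta:[0,1]\to[0,1]$ with disjoint supports, such that $\Psi=1$ on a neighbourhood of $L_i$ and $\Theta=1$ on $J$. The two elements
$$y_\pm=\Psi(c_i)\pm\Theta(c_i)+\sum_{j\neq i}h_{r_0}(c_j)$$
are plateaus for $y$, and $\chi_J(c_i)\leq\pm y_\pm$. Propositions \ref{p plateau} and \ref{p containment} give $e\leq\Lambda(y_\pm)$ and $\chi_J(x_i)\leq\pm\Lambda(y_\pm)$. Thus $e\perp\chi_J(x_i)$.\smallskip

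The set $(0,1]\setminus L_i$ is the union of an increasing sequence of such sets $J$. Step 1 therefore shows that $\xi_e(\sum_i\chi_{L_i}(x_i))=1$, that is, $e\leq\sum_i\chi_{L_i}(x_i)$. This holds for every minimal tripotent $e\leq u(\Lambda(y))$, and the proof is finished.
\end{proof}

Let $T:E\to F$ be the homogeneous extension of $\Delta$, given by $T(0)=0$ and $T(x)=\|x\|\Delta(x/\|x\|)$. By Theorem \ref{t odd}, $T$ is a norm-preserving bijection with $T(tx)=tT(x)$ for all real $t$. The triangle inequality shows that $T$ is $3$-Lipschitz.

\begin{theorem}\label{t calculus}
The following statements hold.
\begin{enumerate}[$(a)$]
\item $T(\psi(x))=\psi(T(x))$ for every $x\in E$ and every non-negative function $\psi$.
\item For $a,b\in E$ we have $a\perp b$ if and only if $T(a)\perp T(b)$, and in that case $T(a+b)=T(a)+T(b)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $c_1,\ldots,c_k\in S(F)$ be mutually orthogonal, and let $\psi_1,\ldots,\psi_k$ be non-negative functions. We shall prove that
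\begin{equation}\label{eq calculus}
T^{-1}\Big(\sum_i\psi_i(c_i)\Big)=\sum_i\psi_i(\Lambda(c_i)).
\end{equation}
Since $\Sp(\Lambda(c_i))\subseteq\Sp(c_i)$, both sides depend only on the restrictions of the $\psi_i$ to $\Sp(c_i)$. By homogeneity we can therefore assume that $y=\sum_i\psi_i(c_i)$ has norm one and that $\psi_i\leq1$. Let $z$ be the right-hand side of \eqref{eq calculus}, and let $0<r<1$. We apply Proposition \ref{p sandwich} to $h_r(y)=\sum_i(h_r\circ\psi_i)(c_i)$ twice, first with the family $(c_i)$ and then with the single element $y$. This gives
$$\chi_{(r,1]}(x)\leq u(\Lambda(h_r(y)))\leq\chi_{[r,1]}(x)\qquad\hbox{both for $x=z$ and for $x=\Lambda(y)$.}$$
Letting $r$ decrease to $s\in(0,1)$, we see that $\chi_{(s,1]}(z)=\chi_{(s,1]}(\Lambda(y))$. For every $x\in\B_E$, the element $\pi(x)$ is the norm limit of $\frac1N\sum_{j=1}^{N-1}\chi_{(j/N,1]}(x)$. Hence $z=\Lambda(y)$, which is \eqref{eq calculus}.\smallskip

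The case $k=1$ gives $(a)$. By the case $k=2$ and Proposition \ref{p sandwich}, the relation $T(a)\perp T(b)$ implies $a\perp b$ and $T(a+b)=T(a)+T(b)$.\smallskip

Conversely, let $a,b\in S(E)$ be orthogonal. By $(a)$,
$$\|h_r(\Delta(a))\pm\Delta(b)\|\leq\|h_r(a)\pm b\|=1\qquad(0<r<1).$$
Lemma \ref{l orth}$(a)$ gives $\Delta(b)\perp\chi_{(r,1]}(\Delta(a))$ for every $r$. Therefore $\Delta(b)\perp\Delta(a)$.
\end{proof}

\section{Non-expansive surjections extend to real linear isometries}\label{sec main}

It remains to prove that $T$ is additive. We first identify two families of subspaces on which this is true. For the first one we use Kurik's theorem \cite[Theorem 1]{Kur}: \emph{if $X,Y$ are real Banach spaces and $\Phi:\B_X\to\B_Y$ is non-expansive with $\Phi(S(X))\subseteq S(Y)\subseteq\Phi(\B_X)$, then $\Phi$ is the restriction of a surjective linear isometry.}

\begin{lemma}\label{l annihilator}
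For every $c\in S(E)$, the mapping $T$ is real linear on $\{c\}^\perp$.
\end{lemma}

\begin{proof}
By Theorem \ref{t calculus}$(b)$, $T$ is a norm-preserving bijection from $\{c\}^\perp$ onto $\{T(c)\}^\perp$. For $x,y$ in the closed unit ball of $\{c\}^\perp$, the same result gives
$$\|T(x)-T(y)\|=\|\Delta(c+x)-\Delta(c+y)\|\leq\|x-y\|.$$
Kurik's theorem and homogeneity finish the proof.
\end{proof}

The second family is needed because annihilators are too small in triples of low rank. We recall three facts.
\begin{enumerate}[(i)]
\item If a Cartan factor summand $\mathcal C$ of $A_E$ contains a minimal tripotent belonging to $E$, then all minimal tripotents of $\mathcal C$ belong to $E$ \cite{BuChu}.
\item A Cartan factor of rank one is a Hilbert space. In a Cartan factor of rank at least two, $\{e\}^{\perp\perp}=\CC e$ for every minimal tripotent $e$ \cite[Lemma 5.6]{Ka97}.
\item If $e,v$ are minimal tripotents in a Cartan factor $\mathcal C$ of rank at least two, then $v\in\mathcal C_2(e+e')$ for some minimal tripotent $e'\in\mathcal C$ orthogonal to $e$ \cite[Lemma 3.10]{FerPeAdv}. The space $\mathcal C_2(e+e')$ is a spin factor \cite{DanFri}.
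\end{enumerate}
The use of double annihilators in the next proof follows \cite[Lemma 2.1]{Pe}. The Hilbert space step is the argument of \cite{Ding}, and the computation in a spin factor is in the spirit of \cite{KalPe,FriPe}.

\begin{lemma}\label{l socle}
Let $e,v\in E$ be minimal tripotents lying in the same Cartan factor summand $\mathcal C$ of $A_E$. Then $T$ is real linear on some subspace of $E$ containing $e$ and $v$.
\end{lemma}

\begin{proof}
Let $w\in\mathcal C$ be a minimal tripotent, so that $w\in E$. The space $E_0(w)$ is weak$^*$ dense in $E_0^{**}(w)$. By (i) and (ii), the double annihilator $H_w=\{w\}^{\perp\perp}$ in $E$ therefore equals $\mathcal C$ if $\mathcal C$ has rank one, and $\CC w$ otherwise. In both cases it is a Hilbert space which contains no pair of non-zero elements that are orthogonal in the triple sense.\smallskip

By Theorem \ref{t calculus}, $T(w)$ is a tripotent and $T(H_w)=\{T(w)\}^{\perp\perp}\supseteq F_2(T(w))$. The JB$^*$-algebra $F_2(T(w))$ thus contains no such pair either, so it is one-dimensional. Hence $T(w)$ is minimal, and $T(H_w)$ is also a Hilbert space. For $a,b\in S(H_w)$ we have $\|T(a)\pm T(b)\|\leq\|a\pm b\|$, and the parallelogram law forces equality. So $T$ preserves real inner products on $H_w$, and it is real linear there. This settles the case of rank one. It also shows that $T$ is always real linear on $\CC w$.\smallskip

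In higher rank, let $Z\subseteq E$ be the spin factor given by (iii). Then $Z=H\oplus iH$ for a real Hilbert space $H$. The minimal tripotents of $Z$ are the elements $w=\frac12(a+ib)$ with $a,b$ orthonormal in $H$, and $w$ is orthogonal to $\overline w=\frac12(a-ib)$. Every element of $Z$ is a non-negative combination of two orthogonal minimal tripotents. For real $\alpha,\beta$ and $\lambda=\alpha-i\beta$, Theorem \ref{t calculus}$(b)$ gives
$$T(\alpha a+\beta b)=T(\lambda w)+T(\overline\lambda\,\overline w),\qquad T(i(\alpha a+\beta b))=T(i\lambda w)+T(i\overline\lambda\,\overline w).$$
The right-hand sides are real linear in $(\alpha,\beta)$. Thus $T$ is real linear on $H$ and on $iH$. Since $T(a)=T(w)+T(\overline w)$ and $T(ib)=T(w)-T(\overline w)$, we have $T(w)=\frac12(T(a)+T(ib))$. So $T$ agrees with the real linear mapping $x+iy\mapsto T(x)+T(iy)$ on the minimal tripotents of $Z$. By orthogonal additivity it agrees with it on all of $Z$.
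\end{proof}

We are ready for the main result.

\begin{theorem}\label{t main}
Let $E$ and $F$ be non-zero JB$^*$-triples, and let $\Delta:S(E)\to S(F)$ be a non-expansive mapping with dense range. Then $\Delta$ admits a unique extension to a surjective real linear isometry from $E$ onto $F$.
\end{theorem}

\begin{proof}
Any linear extension must be the homogeneous extension $T$. Along a free ultrafilter on $\mathbb N$, the mapping $\Delta$ induces a non-expansive surjection between the unit spheres of the ultrapowers. If the latter extends to a real linear isometry, then $T$ is a real linear isometry with dense range, and hence it is surjective. We can therefore assume that $\Delta$ is surjective, so that all the preceding results apply.\smallskip

Fix a minimal tripotent $e\in E^{**}$. We shall find a real linear functional $\eta$ on $F$ such that
\begin{equation}\label{eq goal}
\eta(T(x))=\xi_e(x)\qquad(x\in E).
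\end{equation}
This will show that $\xi_e\circ T^{-1}$ is real linear. As the functionals $\xi_e$ separate the points of $E$, the norm-preserving bijection $T^{-1}$ will then be real linear, as required.\smallskip

There is a net $(b_\alpha)$ in $E$ such that
\begin{equation}\label{eq net}
\limsup_\alpha\|R(b_\alpha)+x\|\leq\|R^{**}(e)+x\|
\end{equation}
for every bounded linear operator $R$ on $E$ and every $x\in E$. Indeed, consider finitely many pairs $(R_i,x_i)$ and numbers $\rho_i>\|R_i^{**}(e)+x_i\|$. By the Hahn--Banach theorem and the weak$^*$ density of $E$ in $E^{**}$, the convex set $\{(R_i(b)+x_i)_i:b\in E\}$ meets the product of the open balls with centre zero and radii $\rho_i$. Taking rank-one operators in \eqref{eq net} shows that $b_\alpha\to e$ in the weak$^*$ topology. Taking $R=Id$ then gives $\|b_\alpha\|\to1$, so we may assume $b_\alpha\in S(E)$.\smallskip

Choose norm-one real functionals $\eta_\alpha$ on $F$ with $\eta_\alpha(\Delta(b_\alpha))=1$. After passing to a subnet, they converge in the weak$^*$ topology to some $\eta$. We prove that the continuous function $\ell=\eta\circ T$ coincides with $\xi_e$.\smallskip

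\emph{Step 1.} Suppose $c,D\in S(E)$ satisfy $r(c)\leq D$, and let $x\in\B_E$ be orthogonal to $c$. We claim that
\begin{equation}\label{eq local}
|\ell(x)-\xi_e(x)|\leq C'\|D\|_e^{1/2},
\end{equation}
where $C'$ is an absolute constant.\smallskip

Put $\theta=\|e-B(D,D)e\|$ and $D_0=P_0(e)D$. Since $B(D_0,D_0)e=e$, inequality \eqref{eq Bergman} and Lemma \ref{l seminorm} give $\theta\leq16\|D\|_e$. The elements $b_\alpha'=B(D,D)b_\alpha$ lie in $\{c\}^\perp$ by Lemma \ref{l orth}$(c)$, and $\limsup_\alpha\|b_\alpha-b_\alpha'\|\leq\theta$ by \eqref{eq net}. For each real $t$, Lemma \ref{l annihilator} shows that
$$\eta_\alpha(T(b_\alpha'))+t\,\eta_\alpha(T(x))=\eta_\alpha(T(b_\alpha'+tx))\leq\|b_\alpha'+tx\|.$$
We pass to the limit, using that $T$ is $3$-Lipschitz, \eqref{eq net} and Lemma \ref{l second order}$(a)$. The result is
$$1-3\theta+t\,\ell(x)\leq\|e+tx\|+\theta\leq1+t\,\xi_e(x)+Ct^2+\theta .$$
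Optimizing in $t$ gives $|\ell(x)-\xi_e(x)|\leq4\sqrt{C\theta}$, and hence \eqref{eq local}.\smallskip

\emph{Step 2.} For $N\geq2$, let $\mathcal D_N$ be the set of all $x\in E$ such that $\Sp(x)$ has at least $N$ points. We claim that
\begin{equation}\label{eq rich}
|\ell(x)-\xi_e(x)|\leq2C'(N-1)^{-1/4}\|x\|\qquad(x\in\mathcal D_N).
\end{equation}

Assume $\|x\|=1$, and take distinct points $s_1,\ldots,s_N\in\Sp(x)$. Choose functions $g_k,G_k:[0,1]\to[0,1]$ such that $g_k(s_k)=1$, $G_k=1$ on the support of $g_k$, and the $G_k$ have disjoint supports. The elements $c_k=g_k(x)$ and $D_k=G_k(x)$ have norm one, $r(c_k)\leq D_k$, and the $D_k$ are mutually orthogonal. By Lemma \ref{l seminorm} two indices, say $k=1,2$, satisfy $\|D_k\|_e^2\leq1/(N-1)$.\smallskip

Let $x_1$ and $x_2$ be obtained from $x$ by applying the non-negative functions $t(1-G_1(t))$ and $tG_1(t)$, respectively. Then $x=x_1+x_2$, $x_1\perp c_1$ and $x_2\perp c_2$. By Theorem \ref{t calculus}$(a)$, $T(x)=T(x_1)+T(x_2)$. Two applications of \eqref{eq local} now give \eqref{eq rich}.\smallskip

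\emph{Step 3: $\ell(v)=\xi_e(v)$ for every minimal tripotent $v\in E$.} If $v\perp e$, then
$$1\pm\ell(v)\leq\limsup_\alpha\|\Delta(b_\alpha)\pm\Delta(v)\|\leq\limsup_\alpha\|b_\alpha\pm v\|\leq\|e\pm v\|=1,$$
so $\ell(v)=0=\xi_e(v)$. Otherwise $e$ and $v$ lie in the same Cartan factor, and $e\in E$ by (i). In this case \eqref{eq net} shows that $b_\alpha\to e$ in norm, whence $\ell(e)=1$. By Lemmas \ref{l socle} and \ref{l second order}$(a)$,
$$1+t\,\ell(v)=\ell(e+tv)\leq\|e+tv\|\leq1+t\,\xi_e(v)+Ct^2$$
for all real $t$. Thus $\ell(v)=\xi_e(v)$.\smallskip

By Theorem \ref{t calculus}$(b)$, it follows that $\ell=\xi_e$ on the set $\mathcal F$ of all finite real linear combinations of mutually orthogonal minimal tripotents of $E$, with the convention that $0\in\mathcal F$.\smallskip

\emph{Step 4.} Let $x\in E$. If $x$ lies in the closure of every $\mathcal D_N$, then $\ell(x)=\xi_e(x)$ by \eqref{eq rich}. If not, the cardinality of the spectrum is bounded on some neighbourhood of $x$. Let $V$ be any smaller open neighbourhood of $x$, and choose $x'\in V$ for which this cardinality is largest. Then $x'=\sum_is_iv_i$, where the $s_i$ are finitely many distinct positive numbers and the $v_i$ are non-zero orthogonal tripotents of $E$.\smallskip

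Each $v_i$ is minimal. Otherwise the JB$^*$-algebra $E_2(v_i)$ would contain a self-adjoint element $h$ with at least two spectral values. For small $\varepsilon>0$, the element $x'+\varepsilon h\in V$ would then have more spectral values than $x'$. Hence $x'\in\mathcal F$, and so $x$ lies in the closure of $\mathcal F$. By Step 3, $\ell(x)=\xi_e(x)$. This proves \eqref{eq goal}, and with it the theorem.
\end{proof}

The inverse of a surjection which does not decrease distances is a non-expansive bijection. Either half of the isometry condition is therefore sufficient.

\begin{corollary}\label{c plastic}
Let $A$ and $B$ be non-zero C$^*$-algebras or, more generally, JB$^*$-triples. Let $\Delta:S(A)\to S(B)$ be a surjection which never increases distances, or which never decreases them. Then $\Delta$ extends to a surjective real linear isometry from $A$ onto $B$. In particular, the unit sphere of every C$^*$-algebra and of every JB$^*$-triple is plastic.
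\end{corollary}

Since Theorem \ref{t main} holds in a class closed under ultraproducts, it also has a uniform approximate version.

\begin{corollary}\label{c stable}
For each $\varepsilon>0$ there exists $\delta>0$ with the following property. Let $E$ and $F$ be non-zero JB$^*$-triples, and let $\Delta:S(E)\to S(F)$ be a mapping with $\delta$-dense range such that $\|\Delta(x)-\Delta(y)\|\leq\|x-y\|+\delta$ for all $x,y\in S(E)$. Then its positively homogeneous extension $T$ satisfies
$$\big|\,\|T(x)-T(y)\|-\|x-y\|\,\big|\leq\varepsilon\quad\hbox{and}\quad\|T(x+y)-T(x)-T(y)\|\leq\varepsilon$$
for all $x,y\in\B_E$.
\end{corollary}

\begin{proof}
Otherwise, for some $\varepsilon>0$ there are counterexamples $\Delta_n:S(E_n)\to S(F_n)$ with $\delta=1/n$. Along a free ultrafilter on $\mathbb N$ they induce a well-defined non-expansive surjection between the unit spheres of the two ultraproducts. Its homogeneous extension is induced by the mappings $T_n$, and it is a real linear isometry by Theorem \ref{t main}. This contradicts the choice of the $\Delta_n$.
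\end{proof}

\end{document}
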